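\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\nd}[2]{\draw[fill=white] (#1,#2) circle (0.13);}
\newcommand{\bnd}[2]{\draw[fill=black] (#1,#2) circle (0.13);}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A short proof of Tumarkin's theorem on\\[3pt]
hyperbolic Coxeter $n$-polytopes with $n+3$ facets}

\vspace{19pt}

\parbox{12cm}{{\bf Abstract.} Tumarkin showed that a non-compact Coxeter
polytope of finite volume in $\HH^n$ with $n+3$ facets has $n\le16$, and that
there is exactly one for $n=16$. We prove this by following the edges that leave
an ideal vertex. No Gale diagrams, enumeration of combinatorial types or machine
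computations are needed.}
\end{center}

\vspace{10pt}

{\bf 1.}
Let $P$ be a {\it Coxeter polytope} in the hyperbolic space $\HH^n$, that is, a
convex polytope whose dihedral angles all have the form $\pi/m$ with $m$ an
integer. We assume that $P$ has finite volume.

The dimension of $P$ is at most $29$ in the compact case~\cite{V2} and at most
$995$ in general~\cite{P1}; the preprints~\cite{GZ} and~\cite{Ko} lower the
second bound to $81$ and $57$. The polytopes with $n+1$ facets are listed
in~\cite{L,C}, those with $n+2$ facets in~\cite{Ka,E2,T3}, and the compact ones
with $n+3$ facets in~\cite{E1,T4}. For non-compact polytopes with $n+3$ facets
only partial lists are available (see~\cite{R}), but Tumarkin~\cite{T1,T2}
determined their largest dimension. This note gives a new proof of his result.
Since the proof does not use non-compactness, we omit that hypothesis.

\begin{theorem}[Tumarkin]
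A Coxeter polytope of finite volume in $\HH^n$ with $n+3$ facets has $n\le16$.
For $n=16$ there is exactly one such polytope up to isometry. It is non-compact,
and its Coxeter diagram is the following diagram $\Sigma_0$.

\begin{center}
\begin{tikzpicture}[scale=0.75]
\draw (1,-1.7)--(1,0)--(15,0)--(15,-1.7);
\draw (3,0)--(3,-0.9) (13,0)--(13,-0.9);
\draw[line width=2.6pt] (1,-1.7)--(15,-1.7);
\foreach \i in {1,...,15} {\nd{\i}{0}}
\nd{3}{-0.9}\nd{13}{-0.9}\nd{1}{-1.7}\nd{15}{-1.7}
\foreach \i in {1,...,8} {\node[above=2pt] at (\i,0) {$a_{\i}$};}
\foreach \i in {1,...,7} {\node[above=2pt] at ({16-\i},0) {$a'_{\i}$};}
\node[right=2pt] at (3,-0.9) {$a_0$};
\node[left=2pt] at (13,-0.9) {$a'_0$};
\node[left=2pt] at (1,-1.7) {$x$};
\node[right=2pt] at (15,-1.7) {$x'$};
\end{tikzpicture}
\end{center}
\end{theorem}

Tumarkin bounds the possible Gale diagrams of $P$, examines them one at a time,
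and classifies the pyramids separately. We start instead from an ideal vertex
that lies on all the facets but two. Every edge from this vertex ends on one of
those two facets. For $n\ge16$ this allows only three ways of attaching one of
them to the diagram of the vertex (Lemma~\ref{types}), and the theorem follows
from these three.

The idea of exploiting the small size of Lann\'er and quasi-Lann\'er diagrams
comes from Tumarkin's proof, and our Lemmas~\ref{second} and~\ref{tight} play the
role of Lemma~1 of~\cite{T1}. Building a diagram outward from an ideal vertex,
using the proportionality of the isotropic vectors of its components, is the
method of Prokhorov~\cite{P2} and Bredon~\cite{B} for polytopes with prescribed
angles. No result of these papers is used below.

\medskip
{\bf 2.}
Facets of $P$ are identified with the nodes $v$ of its Coxeter diagram $\Sigma$.
Their outward normals $e_v$ span $\RR^{n,1}$; we scale them so that
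$(e_v,e_v)=2$. The {\it weight} $-(e_u,e_v)$ is $0$ if $u$ and $v$ are not
joined, and at least $1$ otherwise. Simple, double and bold edges have weights
$1$, $\sqrt2$ and $2$. Subdiagrams are induced, $|S|$ is the number of nodes of
$S$, and we write $S\cup v$ and $S\sm v$ without braces.

A diagram is {\it elliptic} if its Gram matrix is positive definite,
{\it semidefinite} if this matrix is positive semidefinite, and {\it indefinite}
otherwise. It is {\it parabolic} if all its components are semidefinite and not
elliptic. An indefinite subdiagram is {\it minimal} if all its proper subdiagrams
are semidefinite. We regard $P$, together with its ideal vertices, as a compact
convex polytope in the Klein model. We need three classical facts.

\smallskip
(F1) (\cite[\S\S3,\,4]{V1}.) Elliptic subdiagrams with $k$ nodes correspond to
the faces of codimension $k$ other than ideal vertices. Parabolic subdiagrams of
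rank $n-1$, which we call {\it cusps}, correspond to ideal vertices. Every
connected parabolic subdiagram is a component of a cusp.

\smallskip
(F2) (\cite[Ch.~2]{H}.) The connected semidefinite diagrams are those of the
usual lists of elliptic and parabolic diagrams. Their proper subdiagrams are
elliptic. The ones with at least $9$ nodes are $\wt E_8$ and members of the
series $A_k$, $B_k$, $D_k$, $\wt A_k$, $\wt B_k$, $\wt C_k$, $\wt D_k$.

We label $\wt E_8$ by $a_0,\dots,a_8$ as in $\Sigma_0$. A branch node of
$\wt B_k$ or $\wt D_k$, together with the two leaves joined to it, is called a
{\it fork}.

\smallskip
(F3) (\cite{L,C}; see \cite[\S\S6.8,\,6.9]{H}.) The minimal diagrams are the
Lann\'er and quasi-Lann\'er diagrams. They have at most $10$ nodes, and at most
$5$ if they have no parabolic subdiagram. Those with $9$ or $10$ nodes are
\[
\wt A_7^+,\quad \wt B_7^+,\quad \wt D_7^+,\quad \wt E_7^+,\qquad
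\wt B_8^+,\quad \wt D_8^+,\quad \wt E_8^+ .
\]
Here $X^+$ is $X$ with a new node attached by a simple edge: to any node of
$\wt A_7$, to a leaf of a fork of $\wt B_k$ or $\wt D_k$, or to the end of a
longest branch of $\wt E_k$.

Besides $X$, the diagram $\wt A_7^+$ contains $\wt E_7$, the diagram $\wt B_8^+$
contains one $\wt E_8$, and $\wt D_8^+$ contains two copies of $\wt E_8$. In the
other four, $X$ is the only parabolic subdiagram. They are drawn in
Figure~\ref{trees} with the new node in black.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.6]
\begin{scope}
\node at (-1.2,0.2) {$\wt B_7^+$};
\draw (0,0)--(6,0) (2,0)--(2,0.9) (6,0.07)--(7,0.07) (6,-0.07)--(7,-0.07);
\foreach \i in {1,...,7} {\nd{\i}{0}}
\nd{2}{0.9}\bnd{0}{0}
\node[below=2pt] at (2,0) {$z$}; \node[below=2pt] at (4,0) {$*$};
\end{scope}
\begin{scope}[shift={(11.5,0)}]
\node at (-1.2,0.2) {$\wt D_7^+$};
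\draw (0,0)--(6,0) (2,0)--(2,0.9) (5,0)--(5,0.9);
\foreach \i in {1,...,6} {\nd{\i}{0}}
\nd{2}{0.9}\nd{5}{0.9}\bnd{0}{0}
\node[below=2pt] at (2,0) {$z$}; \node[below=2pt] at (4,0) {$*$};
\end{scope}
\begin{scope}[shift={(0,-2.5)}]
\node at (-1.2,0.2) {$\wt E_7^+$};
\draw (0,0)--(7,0) (4,0)--(4,0.9);
\foreach \i in {1,...,7} {\nd{\i}{0}}
\nd{4}{0.9}\bnd{0}{0}
\node[below=2pt] at (4,0) {$z$}; \node[below=2pt] at (6,0) {$*$};
\end{scope}
\begin{scope}[shift={(11.5,-2.5)}]
\node at (-1.2,0.2) {$\wt E_8^+$};
\draw (0,0)--(8,0) (6,0)--(6,0.9);
\foreach \i in {1,...,8} {\nd{\i}{0}}
\nd{6}{0.9}\bnd{0}{0}
\node[below=2pt] at (6,0) {$z$};
\end{scope}
\end{tikzpicture}
\end{center}
\vspace{-15pt}
\caption{Minimal diagrams with at least $9$ nodes and one parabolic subdiagram.}
\label{trees}
\end{figure}

Call a node {\it outer} for a vertex of $P$ if the facet does not contain that
vertex. If $S$ is a component of a cusp, the ideal vertex is represented by an
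isotropic vector $\delta_S=\sum_{s\in S}k_se_s$ with all $k_s>0$. Hence the outer
nodes are exactly the nodes $x\notin S$ joined to $S$. For each of them $S\cup x$
is indefinite, by (F2).

Deleting one node from the diagram of a finite vertex, or one node from each
component of a cusp, gives the diagram of an edge issuing from the vertex. The
other end of this edge lies on an outer facet. Therefore:

\smallskip
(E) {\it The diagram of such an edge remains semidefinite when a suitable outer
node is added.}

\smallskip
For a semidefinite subdiagram $S$ and a node $x\notin S$, put
\[
S_x=\{s\in S:\ (S\sm s)\cup x\ \text{ is semidefinite}\}.
\]
Every indefinite subdiagram of $S\cup x$ contains $S_x\cup x$.

\medskip
{\bf 3.}
In Sections 3--5 we assume that $P$ has $n+3$ facets and that $n\ge16$, and we
prove that $\Sigma=\Sigma_0$. A cusp with $k$ components has $n-1+k$ nodes and
$4-k$ outer nodes. As $\Sigma$ is indefinite, $k\le3$.

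\begin{lemma}\label{two}
No cusp has three components, and some cusp has two.
\end{lemma}

\begin{proof}
Suppose that a cusp has components $S_1,S_2,S_3$ and outer node $x$. By (E) each
$S_i\cup x$ is minimal, so $|S_i|\le9$. A connected graph with more than one node
has at least two nodes whose deletion leaves it connected. So we can delete a
node from each $S_i$ in such a way that the rest of $S_i$ is connected and joined
to $x$. What remains of $\Sigma$ is connected, has $n$ nodes, and is semidefinite
by (E). It has three branches at $x$, and by (F2) two of them are single nodes.
Thus $n\le1+1+1+8$, a contradiction.

Suppose now that no cusp has two components. Then every connected parabolic
subdiagram has $n>10$ nodes, so minimal subdiagrams have at most $5$ nodes. The
diagram $S$ of any vertex has $n$ nodes and three outer nodes $x,y,z$. The
normals of $S\cup x$ span $\RR^{n,1}$, so $S\cup x$ is indefinite and
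$|S_x|\le4$; the same holds for $y$ and $z$. By (E), $S=S_x\cup S_y\cup S_z$.
Thus $n\le12$, again a contradiction.
\end{proof}

A cusp with components $S,T$ and outer nodes $x,y$ will be called a
{\it splitting} and denoted by $(S,T;x,y)$. The order of $S,T$ and the order of
$x,y$ are both arbitrary. We have
\[
|S|+|T|=n+1\ge17,\qquad S=S_x\cup S_y ,
\]
where the second equality follows from (E). Since $\delta_S$ and $\delta_T$ are
proportional, a splitting gives a linear relation among the normals which
involves exactly the nodes of $S\cup T$.

\begin{lemma}\label{second}
Let $(S,T;x,y)$ be a splitting, and let $S'\ne S$ be a connected parabolic
subdiagram of $S\cup x$. Then\\
1) there are a splitting $(S',T';p,q)$ with $q\in T$ and a partition
$S=L\sqcup p\sqcup R$ such that
\[
S'=L\cup x,\qquad T'=R\cup y\cup(T\sm q);
\]
in particular, $xq$ is the only edge between $S'$ and $T$;\\
2) $S$ and $S'$ are the only connected parabolic subdiagrams of $S\cup x$;\\
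3) $S_x=L\cup p$, so $|S_x|=|S'|$, and $(S\sm l)\cup x$ is elliptic for all
$l\in L$.
\end{lemma}

\begin{proof}
1) By (F2), $S'=L\cup x$ for a non-empty proper subset $L$ of $S$. As
$|S'|\le|S|<n$, Lemma~\ref{two} shows that $S'$ is a component of a splitting.
Some $p\in S\sm L$ is joined to $L$, and some $q\in T$ is joined to $x$. These
must be the two outer nodes, and all the remaining nodes form $T'$.

2) The linear relations among the normals form a two-dimensional space. The
relation given by $(S,T;x,y)$ involves $q$, so the relations not involving $q$
form a line. Hence $q$ is outer for only one splitting. But $q$ is the only
neighbour of $x$ in $T$, so it does not depend on the choice of $S'$. Thus $S'$
is the component containing $x$ of that one splitting.

3) Since $S'\cup p$ is indefinite, $S_x\subset L\cup p$. Since
$(S\sm p)\cup x=S'\cup R$ lies in a cusp, $p\in S_x$. For $l\in L$, apply (E) to
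$(S'\sm l)\cup(T'\sm y)$. Adding $q$ gives a diagram containing $T\cup x$, which
is indefinite. So adding $p$ gives a semidefinite diagram, and this diagram
contains $(S\sm l)\cup x$. The latter is elliptic by 2).
\end{proof}

\begin{lemma}\label{tight}
Let $(S,T;x,y)$ be a splitting such that $T\cup y$ is not minimal. Then
$(S\sm s)\cup x$ is elliptic for every $s\in S$. In particular, if $|S|\ge8$,
then $S\cup x$ is a diagram of Figure~\ref{trees} with black node $x$.
\end{lemma}

\begin{proof}
Choose $t\in T$ with $(T\sm t)\cup y$ indefinite. By (E), the diagram
$(S\sm s)\cup x\cup(T\sm t)$ is semidefinite for every $s\in S$. Suppose that
$(S\sm s)\cup x$ contains a connected parabolic diagram $S'$, and apply
Lemma~\ref{second}. As $S'\cup q$ is indefinite, $t=q$. But
$(T\sm q)\cup y\subset T'$ is semidefinite, contrary to the choice of $t$. The
last assertion follows from (F3).
\end{proof}

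{\bf 4.}
Every splitting has a component $S$ with $|S|\ge9$. Since $S=S_x\cup S_y$, the
next lemma applies to at least one of the two outer nodes.

\begin{lemma}\label{types}
Let $(S,T;x,y)$ be a splitting with $|S|\ge9$ and $|S_x|\ge5$. Then $x$ has
exactly one neighbour in $S$, and the pair $(S,x)$ has one of the following
types:\\
{\rm I.} $S=\wt E_8$, and $x$ is joined to $a_1$ by a simple edge;\\
{\rm II.} $S=\wt E_8$, and $x$ is joined to $a_8$ by a simple or a double edge;\\
{\rm III.} $S=\wt B_k$ or $\wt D_k$, and $x$ is joined to a leaf of a fork by a
simple edge.\\
Moreover, $|S_x|=8$ for type {\rm I} and $|S_x|=9$ for types {\rm II} and
{\rm III}.
\end{lemma}

\begin{proof}
If $S\cup x$ is minimal, it has $10$ nodes. It is not $\wt D_8^+$, by
Lemma~\ref{second}(2). So it is $\wt E_8^+$ or $\wt B_8^+$, and the type is II or
III.

Suppose that $S\cup x$ is not minimal. A minimal subdiagram of it contains
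$S_x\cup x$, so by (F3) it contains a connected parabolic diagram $S'$, and
$S'\ne S$. In the notation of Lemma~\ref{second} we have $|L|\ge4$, and
$R\ne\emptyset$ because $S_x\ne S$. Since $L$ and $R$ are not joined, the node
$p$ disconnects $S$. Hence $S$ is a tree, and $L$ is a union of components of
$S\sm p$. We shall use the fact that $(S\sm l)\cup x$ is elliptic for each leaf
$l$ of $S$ lying in $L$.

\smallskip
{\it Case $S=\wt B_k,\wt C_k,\wt D_k$.} Each of the two ends of $S$ is a fork or
a double edge. Let $l\in L$ be a leaf of $S$. Let $l^*$ be the other leaf of the
fork if $l$ is in a fork, and the neighbour of $l$ otherwise. The diagram
$S\sm l$ is $B_k$ or $D_k$ with $k\ge8$. So $x$ can be joined to it only at
$l^*$, and only by a simple edge. As $x$ is joined to $S$, it follows that $L$
contains leaves from just one end of $S$. Therefore $L$ contains the four nodes
nearest to this end. Note also that any four nodes of $S'$ form an elliptic
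diagram, because $|S'|\ge5$.

If the end is a fork, the argument applies to both of its leaves. The node $x$
cannot be joined to both, since this would make a cycle of length four in $S'$.
So the type is III.

If the end is a double edge, consider $x$ and the three nodes nearest to the end.
They form an elliptic diagram, so $x$ is joined only to $l$, by a simple edge.
Then $S'=\wt F_4$. We exclude this below.

\smallskip
{\it Case $S=\wt E_8$.} Suppose that $a_8\in L$. As $S\sm a_8=E_8$, the node $x$
is joined only to $a_8$. Then $S'$ is a chain of at least five nodes in which
only the edge at $x$ can be non-simple, and no such diagram is parabolic. Hence
$a_8\in R$, so $x$ is not joined to $a_8$, and $|L|\ge4$ forces $a_0,a_1\in L$.
Deleting $a_1$ from $S$ leaves $D_8$, which shows that $x$ is joined only to
$a_1$. Deleting $a_0$ leaves $A_8$, which shows that the edge $xa_1$ is simple or
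double. So either the type is I or $S'=\wt B_5$.

\smallskip
It remains to exclude $S'=\wt F_4$ and $S'=\wt B_5$. In both cases $|T'|\ge11$,
so $T'\cup p$ is not minimal. By Lemma~\ref{tight}, $(S'\sm s)\cup q$ is elliptic
for every $s\in S'$. But $q$ is joined to $S'$ only at $x$. If $s$ is a node of
$S'$ farthest from $x$, then $(S'\sm s)\cup q$ is a chain of at least five nodes
with a double edge that is not at an end. Such a chain is not elliptic.

Finally, for type II the diagram $S\cup x$ is minimal, so $S_x=S$. For type I it
contains $\wt E_7$, and for type III it contains $\wt E_8$. In these two cases
Lemma~\ref{second}(3) gives $|S_x|$.
\end{proof}

\begin{lemma}\label{one}
If $n=16$ and some splitting $(S,T;x,y)$ has $(S,x)$ of type {\rm I}, then
$\Sigma=\Sigma_0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{second} to $S'=\{x,a_0,\dots,a_6\}=\wt E_7$. Here $p=a_7$,
$R=\{a_8\}$, $|T|=8$ and $|T'|=9$. The diagram $T'\cup q$ contains $T$, so
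$|T'_q|=8$ by Lemma~\ref{second}(3). By Lemma~\ref{types}, $(T',q)$ has type I.
Label $T'$ by $a'_0,\dots,a'_8$. Then $T=\{q,a'_0,\dots,a'_6\}$ and
$\{a'_7,a'_8\}=\{y,a_8\}$. Since $a'_7$ is joined to $T$ and $a_8$ is not, we get
$a'_7=y$ and $a'_8=a_8$.

There are no edges between $S$ and $T$, nor between $S'$ and $T'$. So $\Sigma$
agrees with $\Sigma_0$, where $x'=q$, except possibly for the weight
$\lambda\ge1$ of $xq$ and the weight $\mu$ of $a_7y$. In $\delta_S$ the nodes
$a_1,a_7,a_8$ have coefficients $2,2,1$, and in $\delta_T$ the nodes $q,a'_6$
have coefficient $1$. Thus
\[
(e_x,\delta_S)=-2,\quad (e_y,\delta_S)=-(1+2\mu),\quad
(e_x,\delta_T)=-\lambda,\quad (e_y,\delta_T)=-1 .
\]
The vectors $\delta_S$ and $\delta_T$ are proportional, so $\lambda(1+2\mu)=2$.
As a non-zero weight is at least $1$, this gives $\mu=0$ and $\lambda=2$.
\end{proof}

\begin{lemma}\label{three}
If some splitting $(S,T;x,y)$ with $|S|\ge9$ has $(S,x)$ of type {\rm III}, then
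$\Sigma=\Sigma_0$.
\end{lemma}

\begin{proof}
The node $x$, the fork it is joined to, and the next five nodes of $S$ form a
diagram $S'=\wt E_8$ with $x=a_1$. Apply Lemma~\ref{second} to it. Note that
$S\ne\wt D_8$, since otherwise $S'$ could be chosen in two ways. The node $q$ is
joined to $S'$ only at $a_1$, so $(S'\sm a_8)\cup q$ is indefinite by (F2). Hence
$S'\cup q$ is not minimal. Since $|T'|\ge8$, Lemma~\ref{tight} shows that
$T'\cup p$ is a diagram of Figure~\ref{trees} with black node $p$.

Suppose that $R=\emptyset$. Then $S=\wt B_8$, and $p$ is the leaf at its double
edge. The neighbour of $p$ in $T'$ is not in $T$, so it is $y$. Then
$\{a_6,a_7,a_8,p,y\}=\wt F_4$, and $|S_y|=5$ by Lemma~\ref{second}(3). This
contradicts Lemma~\ref{types}.

So $R\ne\emptyset$. Since $R$ is not joined to $L$, the diagram $p\cup R$ is the
part of $S$ beyond $a_8$: a chain of simple edges terminating in a double edge or
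in a fork. There are no edges between $p\cup R$ and $T\sm q$. Hence $y$ is not a
leaf of the tree $T'\cup p$, and $p\cup R$ is the component of $p$ after $y$ is
deleted. In Figure~\ref{trees} this component has the required shape only if $y$
is a node marked $*$. There is no such node in $\wt E_8^+$, so $|T'|=8$ and
$n=16$. We also see that $(S,y)$ has type III, and that $y$ is joined to $T$ by a
simple edge.

The same argument can now be applied to $(S,y)$. It shows that $x$ is joined to
$T$ by a simple edge, and this edge must be $xq$. Thus $(S',q)$ has type I, and
Lemma~\ref{one} applies.
\end{proof}

{\bf 5.}
We can now prove that $\Sigma=\Sigma_0$. By Lemma~\ref{three} we may assume that
type III does not occur. Then, by Lemma~\ref{types}, every component of a
splitting that has at least $9$ nodes is $\wt E_8$. As $|S|+|T|\ge17$, we obtain:
\begin{equation}\label{sizes}
\text{every connected parabolic subdiagram is $\wt E_8$, or has $8$ or $n$
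nodes.}
\end{equation}
Suppose that type I occurs. It gives a splitting with $S'=\wt E_7$, in which
$|T'|=n-7\le9$. So $n=16$, and we are done by Lemma~\ref{one}. Type II with a
double edge is impossible, since it contains $\wt B_8$.

We are left with type II with a simple edge, and we show that it cannot be the
only type present. Take a splitting $(S,T;x,y)$ with $S=\wt E_8$ and $x$ joined
to $a_8$, and let $V$ be its ideal vertex.

\smallskip
{\it Suppose that $S\cup y$ is minimal.} Then $S_y=S$, so $y$ too is joined to
$a_8$ by a simple edge, and to no other node of $S$. Let $F$ be the facet $a_8$.
Each ray from $V$ into $F$ leaves $F$ through $x$ or $y$, at a point that depends
continuously on the ray. So the union of the faces $F\cap x$ and $F\cap y$ is
connected. Both faces are non-empty by (F1), so they have a common point, and
$\{a_8,x,y\}$ is semidefinite. If $x$ and $y$ are joined, this diagram is
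$\wt A_2$. If they are not, then $(S\sm a_1)\cup x\cup y=\wt D_9$. Both
contradict~\eqref{sizes}.

\smallskip
{\it Suppose that $S\cup y$ is not minimal.} By Lemma~\ref{tight}, $T\cup x$ is a
diagram of Figure~\ref{trees} with black node $x$. The chain from $a_3$ through
$x$ to $z$, together with the other neighbours of $a_3$ and $z$, is a diagram
$\wt D_k$. For $T=\wt B_7,\wt D_7,\wt E_7$ it has $13,13,15$ nodes respectively,
contrary to~\eqref{sizes}. So $T=\wt E_8$ and $n=17$.

For $s\in S$ the diagram $(S\sm s)\cup x$ is elliptic. Its component containing
$x$ is a chain of simple edges ending at $x$, or $D_9$ with $x$ at the end of the
long branch. The same holds for $(T\sm t)\cup x$, $t\in T$. Hence
$(S\sm s)\cup x\cup(T\sm t)$ is elliptic or equal to $\wt D_{16}$, and in either
case it is the diagram of a vertex. So every edge from $V$ ends on the facet $x$.
The pyramid bounded by the hyperplanes of $S\cup T\cup x$ is then the convex hull
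of some vertices of $P$. It also contains $P$, so it equals $P$, and $y$ is not a
facet. This contradiction completes the proof that $\Sigma=\Sigma_0$, and in
particular that $n=16$.

\medskip
{\bf 6.}
It remains to realize $\Sigma_0$. We use two results of Vinberg. A connected
diagram whose Gram matrix has signature $(n,1)$, zero eigenvalues being
disregarded, defines a polytope in $\HH^n$, unique up to isometry
\cite[Theorem~2.1]{V1}. If the diagram has no dotted edges and no Lann\'er
subdiagrams, this polytope has finite volume if and only if every connected
parabolic subdiagram is a component of a parabolic subdiagram of rank $n-1$
(\cite{V3}, \cite[\S4]{V1}).

Put $S=\{a_0,\dots,a_8\}$ and $T=\{x',a'_0,\dots,a'_6\}$. By the computation in
Lemma~\ref{one}, the coefficients of $\delta_S-\delta_T$ form a vector in the
kernel of the Gram matrix of $\Sigma_0$. Its mirror image is another one, so the
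rank is at most $17$. The subdiagram
$(S\cup a'_7)\cup(T\sm a'_6)=\wt E_8^+\sqcup E_7$ has signature $(16,1)$. Hence
$\Sigma_0$ defines a unique polytope in $\HH^{16}$, with $19$ facets.

All edges of $\Sigma_0$ are simple or bold, so it has no Lann\'er subdiagram. A
connected parabolic subdiagram other than $\wt A_1=\{x,x'\}$ omits $x$ or $x'$,
and so lies in a tree whose only branch nodes are $a_3$ and $a'_3$. This leaves
one $\wt D_{14}$, two copies of $\wt E_7$ and two of $\wt E_8$. These six diagrams
form three parabolic subdiagrams of rank $15$, namely $S\cup T$, its mirror
image, and $\wt D_{14}\sqcup\wt A_1$. So the polytope has finite volume and is
not compact. The theorem is proved. \hfill$\square$

\end{document}
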